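\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}

\title{A computer-free proof of the planar $D$-coloring theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A proper edge coloring is a $D$-coloring if it uses five colors on each copy of $K_4$ minus an
edge.  Verma showed that $2\Delta-1$ colors suffice for planar graphs of maximum degree
$\Delta\ge6$, which completed the proof of a conjecture of Wang.  His argument treats $\Delta=6$,
$7$, $8$ and $\Delta\ge9$ separately, and for $\Delta=6$ it relies on a computer check of
$1{,}292$ list-coloring problems.  We give a shorter proof, entirely by hand, that covers all
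$\Delta\ge6$ at once.  Once vertices of degree three are excluded, it needs three reducible
configurations and one discharging rule.
\end{abstract}

\maketitle

\section{Introduction}

Call a copy of $K_4$ minus an edge, induced or not, a \emph{diamond}.  An edge coloring is a
\emph{$D$-coloring} if it is proper and no diamond contains two edges of the same color.

These colorings are due to Wang \cite{Wang}, who conjectured that a planar graph of maximum degree
$\Delta$ needs at most $9$ colors for $\Delta=4$, at most $10$ for $\Delta=5$, and at most
$2\Delta-1$ for $\Delta\ge6$.  Hu, Kong and Wang \cite{HKW} confirmed this for $\Delta\le5$ and for
$\Delta\ge33$.  Verma \cite{Verma} settled the rest with the following theorem, which we reprove
here.

\begin{theorem}[Verma]\label{thm:main}
Let $D\ge6$ be an integer.  If $G$ is a finite simple planar graph with $\Delta(G)\le D$, then
$2D-1$ colors suffice for a $D$-coloring of $G$.
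\end{theorem}

The name ``$D$-coloring'' does not depend on the integer $D$.  The bound is attained by $D-1$
triangles on a common edge \cite{Wang}.

The proof in \cite{Verma} has four branches, for $D\ge9$, $D=8$, $D=7$ and $D=6$.  The last deletes
a facial triangle and verifies $1{,}292$ list-coloring problems by computer.  Our proof has one
branch and no machine computation.  The only coloring theorems it quotes are Hall's theorem and the
Combinatorial Nullstellensatz.

\subsection*{Overview}

A minimal counterexample is $3$-connected and has minimum degree at least four
(Section~\ref{sec:min}).  Inside an innermost triangle, all but at most six edges conflict with at
most $2D+2$ others; edges obeying this bound are called light (Section~\ref{sec:disk}).  The main
step is to reduce a vertex of degree four or five when the edges between its neighbors are light
(Section~\ref{sec:wheel}).  For both degrees we ask which colors can be forbidden on all edges at
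the vertex.  For degree four, recoloring three edges just outside the wheel leaves too few such
colors.  For degree five, any such color enlarges a list on the rim, and one larger list is enough.
A short count then finds a reducible configuration (Section~\ref{sec:end}).

The framework comes from earlier work.  Innermost triangles, and the idea of uncoloring a whole
wheel, appear in \cite{HKW}.  Lemma~\ref{lem:five} also follows from a polynomial coefficient
verified there by computer; we find a suitable coefficient by hand.  From \cite{Verma} we take
Lemmas~\ref{lem:basic}, \ref{lem:link3} and~\ref{lem:disk}, the statement and outline of
Lemma~\ref{lem:deg3} (with a shorter proof), the notions of tip and eligible vertex, the use of
Euler's formula inside a triangle, and the case split on opposite rim lists in
Lemma~\ref{lem:W4}, which he uses for $D=7$.  Colors forbidden on all edges at a vertex are also
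counted by Hu, Kong and Xue \cite{HKX}, for colorings with rainbow $4$-cycles.  What is new is the
reduction of both wheels with eleven colors, and the treatment of the boundary triangle in
Lemma~\ref{lem:44} and Section~\ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple, $D\ge6$ is fixed, and colors are taken from $\{1,\dots,2D-1\}$.
A \emph{four-vertex} is a vertex of degree four, and so on.  The subgraph induced by the
neighborhood $N(v)$ is the \emph{link} of $v$, and the edges at $v$ are its \emph{spokes}.

\subsection{Conflicts and partial colorings}

Two edges \emph{conflict} if they share an end or belong to one diamond.  Disjoint edges that
conflict are \emph{partners}.  Two disjoint edges are partners exactly when at least three of the
four possible edges between them are present.  This can be restated as follows.

\begin{lemma}\label{lem:partner}
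The partners of $uv$ are the edges $tq$ for which $uvt$ is a triangle and $q$ is the third vertex
of another triangle on $ut$ or on $vt$.\qed
\end{lemma}

A \emph{partial coloring} of $G$ colors some edges so that conflicting edges never get the same
color.  Whether two edges conflict depends only on the subgraph induced by their ends, so a
$D$-coloring of an induced subgraph is a partial coloring of $G$.  A colored edge that conflicts
with an uncolored edge $e$ \emph{blocks} $e$, and so does its color.  The \emph{list} $L(e)$
consists of the colors that do not block $e$.

Let $\kappa(e)$ be the number of edges of $G$ that conflict with $e$.  If $j$ of them are
uncolored, then
\begin{equation}\label{eq:list}
  |L(e)|\ge 2D-1-\kappa(e)+j .
\end{equation}
We call $e$ \emph{light} if $\kappa(e)\le2D+2$.  For a light edge, \eqref{eq:list} gives
$|L(e)|\ge j-3$.

\subsection{List-coloring tools}

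\begin{lemma}[Hall \cite{Hall}]\label{lem:hall}
One can choose distinct colors from finitely many lists, one from each, if and only if for every
$j$, any $j$ of the lists together contain at least $j$ colors.
\end{lemma}

\begin{lemma}[\cite{Alon,AlonTarsi}]\label{lem:cn}
Regard the vertices $z_1,\dots,z_m$ of a graph $H$ as variables, and let $P$ be the product of one
factor $\pm(z_i-z_j)$ for each edge $z_iz_j$.  If $z_1^{k_1}\cdots z_m^{k_m}$ has a nonzero
coefficient in $P$, then $H$ has a proper vertex coloring from any lists with $|L(z_i)|>k_i$ for
all $i$.
\end{lemma}

\subsection{Planar facts}

We draw graphs on the sphere.  A planar graph has no $K_{3,3}$, so any three vertices have at most
two common neighbors.  A planar graph on $n\ge3$ vertices has at most $3n-6$ edges, with equality
only for triangulations.

\section{The minimal counterexample}\label{sec:min}

From now on $G$ is a counterexample to Theorem~\ref{thm:main} with $|V(G)|+|E(G)|$ minimum, drawn
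on the sphere.  Every proper subgraph of $G$ has a $D$-coloring, and no partial coloring extends to
all of $G$.

\subsection{Basic structure}

\begin{lemma}\label{lem:basic}
Each edge of $G$ belongs to a triangle, and $G$ is $3$-connected.
\end{lemma}

\begin{proof}
If $e$ is in no triangle, it is in no diamond.  Then a $D$-coloring of $G-e$ is a partial coloring
of $G$, and it extends because $\kappa(e)\le2D-2$.

As $G$ has more than eleven edges, it has more than four vertices.  Suppose that $S$ is a minimal
separating set, possibly empty, with $|S|\le2$.  Write $G=G_1\cup G_2$, where $G_1,G_2$ are proper
induced subgraphs meeting in $G[S]$, and color each of them.  Let $B_i$ be the set of edges of
$G_i$ with exactly one end in $S$.  An edge outside $G_2$ and an edge outside $G_1$ have a pair of
nonadjacent ends.  So they conflict only if they lie in $B_1$ and $B_2$, and either they share an
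end or $G[S]$ is an edge.

We now permute the colors of $G_2$.  If $G[S]$ is an edge, then $|B_1|+|B_2|\le2D-2$, so we can
make the colorings agree on that edge and use disjoint sets of colors on $B_1$ and $B_2$.  If
$G[S]$ is not an edge, disjoint sets are again possible, unless $S=\{x,y\}$, $|B_1|+|B_2|=2D$, and
neither $B_i$ repeats a color.  In that case let one edge of $B_1$ at $x$ share its color with one
edge of $B_2$ at $y$, and keep the other colors on $B_1\cup B_2$ distinct.  Each time we obtain a
$D$-coloring of $G$.
\end{proof}

\subsection{Vertices of degree three}

\begin{lemma}\label{lem:link3}
The link of every three-vertex is a triangle.
\end{lemma}

\begin{proof}
Links have no isolated vertices by Lemma~\ref{lem:basic}, so suppose that the link of $v$ is a path
$abc$.  Let $h_a$ and $h_c$ count the neighbors of $b$, other than $v$, that are adjacent to $a$
and to $c$, respectively.  Then $h_a,h_c\le D-3$, and $h_a+h_c\le D-2$ because at most one vertex
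is counted twice.  Color $G-v$.  The spokes $va,vb,vc$ are blocked by at most $D+h_a$,
$D-1+h_a+h_c$ and $D+h_c$ edges.  So all three lists have at least two colors.  One of them has at
least three, since $\min(h_a,h_c)\le(D-2)/2\le D-4$.  Thus the coloring extends.
\end{proof}

\begin{lemma}\label{lem:deg3}
Every vertex of $G$ has degree at least four.
\end{lemma}

\begin{proof}
Otherwise choose a three-vertex $v$ with a neighbor of least possible degree.  Its link is a
triangle $abc$.  At most one vertex $w\ne v$ is adjacent to all of $a,b,c$.  In $G-v$, the edges
that conflict with $va$ are the three edges of $abc$ and the edges joining $\{a,b,c\}$ to
$N(a)\setminus\{v,b,c\}$.  There are at most $3+2(D-3)+1=2D-2$ of them.  Call $a$ \emph{tight} if
equality holds.  In that case $w$ exists, $d(a)=D$, and every neighbor of $a$ is adjacent to $b$ or
$c$.  Tightness of $b$ and $c$ is defined in the same way.

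When $w$ exists, let $K$ be the complete graph on $a,b,c,w$.  It divides the sphere into four
triangular regions.  By $3$-connectivity $v$ is the only vertex in the region $abc$.  So any
further common neighbor of $a$ and $b$ lies in the region $abw$, and likewise for the other two
pairs.

\emph{Case 1: two vertices, say $a$ and $b$, are tight.}  Then $a$ and $b$ have the same neighbors
$p_1,\dots,p_r$ in the region $abw$; number them from $p_0=w$ towards the edge $ab$.  Each of $a,b$
has $D-4-r$ further neighbors outside $K$ and different from $v$.  These are all distinct and
adjacent to $c$.  Hence
\begin{equation}\label{eq:r}
  4+2(D-4-r)\le d(c)\le D ,
\end{equation}
and in particular $r\ge1$.  Any other vertex in the region $abw$ would be cut off by $p_r$ or by a
pair $p_{i-1},p_i$.  So there is none, and by planarity $p_i$ and $p_j$ can be adjacent only if
$|i-j|=1$.

Suppose that $r\ge2$.  Then $p_r$ is a three-vertex with a neighbor $p_{r-1}$ of degree at most
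four, so the choice of $v$ forces $d(c)=4$.  By $3$-connectivity the regions $acw$ and $bcw$ are
empty, and $G-\{a,b\}$ is contained in the path $vcwp_1\cdots p_r$.  Give distinct colors to the
$2D-1$ edges meeting $\{a,b\}$, and then color the edges of the path in order.  Each is blocked by
$ab$, at most eight other edges meeting $\{a,b\}$, and at most one edge of the path.  As $2D-1>10$,
this colors $G$.

Suppose that $r=1$.  Then \eqref{eq:r} gives $D=6$.  In the region $acw$ just one vertex is
adjacent to $a$ or $c$, so by $3$-connectivity it is the only vertex there; the same holds for
$bcw$.  Thus $G$ consists of $K$ and one three-vertex in each region.  Use six colors on $K$.
Represent the edge from the vertex in a region $ijl$ to the corner $i$ by the pair $\{ij,il\}$.
The twelve pairs so obtained are the edges of the line graph of $K$, an octahedron, and conflicting
edges are represented by intersecting pairs.  The octahedron is $4$-edge-colorable, so ten colors
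suffice for $G$.

\emph{Case 2: at most one of $a,b,c$ is tight.}  For any coloring of $G-v$, the spokes have lists
of sizes at least $1,2,2$.  By Hall's theorem their union has only two colors, so $2D-3$ colors
block all three spokes.  Call an edge \emph{external} if it joins $\{a,b,c\}$ to a vertex other
than $a,b,c,v,w$.  An external edge blocks at most two spokes.  So the number of colors blocking
all three is at most $3+\frac32(D-3)<2D-3$ if $w$ does not exist, and at most
$6+\frac32(D-4)\le2D-3$ if it does.  We conclude that $w$ exists, $D=6$, each of $a,b,c$ has two
external edges, and
\begin{equation}\label{eq:three}
  \text{in every coloring of $G-v$, exactly three colors appear on external edges.}
\end{equation}
Moreover each of these colors is used on two external edges and blocks all three spokes.  Fix a
coloring of $G-v$.  Two colors $\alpha,\beta$ appear on no edge at $a$, $b$ or $c$.

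At least three external edges block two spokes, so there are two vertices $p,q$ with exactly two
neighbors in $\{a,b,c\}$.  These two neighbors are not the same for $p$ and $q$, or four external
edges would lie in a diamond.  So we may assume that the external edges include $ap,bp,aq,cq$.  Let
$bb'$ be the other external edge at $b$; then $b'\ne q$.  Since $w$ has at most three neighbors
outside $K$, we may assume by symmetry that at most one of them is in the region $abw$.  If $z$ is
such a neighbor, a triangle on $wz$ must contain $a$ or $b$, so $z\in\{p,b'\}$.  By
$3$-connectivity the region therefore contains only $p$ and possibly $b'$.  If it contained $b'$,
then $N(b')=\{b,w,p\}$, and Lemma~\ref{lem:link3} would make $w$ adjacent to both $b'$ and $p$.
Hence it does not, and $N(p)=\{a,b,w\}$.

Among the edges that miss $\{a,b,c\}$, only $wp$ and $wq$ can conflict with $ap$, and only $wp$ and
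$wb'$ with $bp$.  If neither $ap$ nor $bp$ could be recolored with $\alpha$ or $\beta$, then $wq$
and $wb'$ would both be edges and would have the same color, which is impossible.  So one of
$ap,bp$ can be recolored in this way, contrary to \eqref{eq:three}.
\end{proof}

\section{Innermost triangles}\label{sec:disk}

Among all triangles of $G$ and all their sides that contain a vertex, choose a triangle $T=xyz$ and
a side containing as few vertices as possible.  Call this side the \emph{inside}, and let
$I\ne\emptyset$ be the set of vertices in it.  We allow the other side of $T$ to be a face.

\begin{lemma}\label{lem:disk}
Every triangle that meets $I$ bounds a face inside $T$.  Consequently:
\begin{enumerate}
  \item an edge with an end in $I$ belongs to at most two triangles;
  \item for $v\in I$, every edge in the link of $v$ joins neighbors that are consecutive around $v$;
  \item the ends of an edge of $T$ have at most one common neighbor in $I$, and every vertex of $I$
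        has at most two neighbors on $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle that meets $I$ has a side that lies inside $T$ and contains fewer than $|I|$ vertices.
That side contains no vertex, so it is a face.  This gives (i), (ii) and the first part of (iii).
By (ii) and Lemma~\ref{lem:deg3}, the link of a vertex of $I$ contains no triangle, which gives the
second part.
\end{proof}

A vertex of $I$ is a \emph{tip} if it has two neighbors on $T$, and is \emph{eligible} otherwise.
There are at most three tips.  For a vertex $u$ of $T$, write $i(u)=|N(u)\cap I|$.

\begin{lemma}\label{lem:light}
Let $uv$ be an edge with $v\in I$.
\begin{enumerate}
  \item If $uv$ does not join a tip to $T$, then $\kappa(uv)\le d(u)+d(v)+2$.  In particular $uv$
        is light, and $\kappa(uv)\le2D$ if one of its ends is a four-vertex.
  \item If $v$ is a tip and $u\in V(T)$, then $\kappa(uv)\le2D+d(v)-i(u)$.
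\end{enumerate}
\end{lemma}

\begin{proof}
The edge $uv$ meets $d(u)+d(v)-2$ others and lies in at most two triangles.  In case (i) the at
most four other sides of these triangles all have an end in $I$, so each yields at most one partner
in Lemma~\ref{lem:partner}.  In case (ii) just one of these sides is an edge of $T$.  It yields one
partner through the third vertex of $T$, and at most $D-2-i(u)$ more through neighbors of $u$
outside $T$.  The total is then at most $(D+d(v)-2)+4+(D-2-i(u))$.
\end{proof}

Our first reducible configuration may contain tips.

\begin{lemma}\label{lem:44}
No two adjacent vertices of $I$ both have a $4$-cycle as their link.
\end{lemma}

\begin{proof}
Suppose that $a,b\in I$ have links $bupw$ and $auqw$.  Links have no chords, so $p\ne q$, and $u,w$
are nonadjacent; say $w\in I$.  Any neighbor of $a$ on $T$ has at least two neighbors in $I$,
namely $a$ and a vertex of the link of $a$.  The same holds for $b$.  So all edges at $a$ or $b$
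are light, by Lemma~\ref{lem:light}.

Color $G-\{a,b\}$.  The seven uncolored edges conflict pairwise, except for the pair $ap,bq$.  As
$\kappa(ab)\le10$, the edge $ab$ can be colored last.  By \eqref{eq:list} and
Lemma~\ref{lem:light},
\[
  |L(ap)|,\,|L(bq)|\ge2,\qquad |L(au)|,\,|L(bu)|\ge3,\qquad |L(aw)|,\,|L(bw)|\ge5 .
\]
If $L(ap)$ and $L(bq)$ share a color, use it on both edges and color $au,bu,aw,bw$ in this order.
If not, the six lists satisfy Hall's condition provided that their union has at least six colors.
When $a$ is not a tip, $\kappa(ap)\le2D$ gives $|L(ap)|\ge4$, which is enough; similarly for $b$.
When both are tips, $T=upq$.  Then the link of $w$ contains the cycle $apqb$, so $d(w)=4$.  Hence
$\kappa(aw)\le10$ and $|L(aw)|\ge7$.
\end{proof}

\section{Vertices of degree four and five}\label{sec:wheel}

An eligible vertex is \emph{good} if every edge of its link is light.  We show that good vertices
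have degree at least six.

\subsection{The lists of a wheel}

Let $v$ be an eligible vertex of degree four or five.  List its neighbors in cyclic order as
$u_0,u_1,\dots$, with indices modulo $d(v)$.  Put $s_i=vu_i$, and call $r_i=u_iu_{i+1}$ a
\emph{rim edge} if it is present.  Two rim edges conflict only if they share an end.  The spoke
$s_i$ conflicts with the rim edges that have an end equal or adjacent to $u_i$.

Since $v$ is eligible, every rim edge $r_i$ has an end in $I$, so it lies in at most one triangle
avoiding $v$.  If there is one, its third vertex $w_i$ is the \emph{apex} of $r_i$, and $u_iw_i$
and $u_{i+1}w_i$ are \emph{side edges}.  An \emph{outer edge} joins some $u_i$ to a vertex outside
$N(v)\cup\{v\}$.  Side edges are outer edges.

Consider any partial coloring in which exactly the spokes and rim edges are uncolored; one exists,
since $G-v$ can be colored.  Write $S_i=L(s_i)$ and $R_i=L(r_i)$, and let $C_i$ be the set of
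colors on the outer edges at $u_i$.  By Lemma~\ref{lem:partner},
\begin{equation}\label{eq:block}
  \text{$s_i$ is blocked only by the outer edges at $u_i$ and by $u_{i-1}w_{i-1}$ and $u_{i+1}w_i$,}
\end{equation}
where nonexistent edges are ignored.  If $u_i$ is on $j$ rim edges, these are at most $(D-1-j)+j$
edges.  Therefore
\begin{equation}\label{eq:S}
  |S_i|\ge D\ge6 .
\end{equation}

\begin{lemma}\label{lem:cycle}
If $v$ is an eligible four-vertex or a good five-vertex, then its link is a cycle.
\end{lemma}

\begin{proof}
Suppose not, and color $G-v$, including the rim.  The link has no isolated vertex, so it is $2P_2$,
$P_4$, $P_3+P_2$ or $P_5$, where $P_n$ is the path on $n$ vertices and $+$ denotes disjoint union.
By \eqref{eq:S} the spokes have lists of sizes at least
\[
  (5,5,5,5),\qquad(4,3,3,4),\qquad(4,4,4,5,5),\qquad(4,3,2,3,4),
\]
respectively.  Hall's condition can fail only in the last case, and only if all five lists lie in a
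set $B$ of four colors.  Let the link be $u_0u_1u_2u_3u_4$.  Then $L(s_0)=L(s_4)=B$, and by
\eqref{eq:S} the color $\beta$ of $r_1$ belongs to $S_0\setminus B$.

Uncolor $r_1$ and $r_2$.  They are light, and each conflicts with the other and with four spokes.
So we can give $r_1$ a color other than $\beta$ and then color $r_2$.  Now $\beta\in L(s_0)$.
Every color of $B$ is still in $L(s_0)\cup L(s_4)$, because $s_0$ does not conflict with $r_2$,
$s_4$ does not conflict with $r_1$, and $r_1,r_2$ have different colors.  Hall's condition now
holds.
\end{proof}

For the rest of this section $v$ is good, so its link is a cycle.  Each rim edge conflicts with
four spokes and two rim edges, and a color of $C_i\cap C_{i+1}$ appears on two edges that block
$r_i$.  As $r_i$ is light,
\begin{equation}\label{eq:R}
  |R_i|\ge3+|C_i\cap C_{i+1}| .
\end{equation}

If $w_{i-1}=w_i$, then four triangular faces surround $u_i$, and its link is a $4$-cycle.  In that
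case $u_i\in I$, since otherwise three of its four neighbors, $v$ and $u_{i\pm1}$, would be in $I$
and at most one on $T$.  If no two consecutive apexes coincide, we say that $v$ is \emph{regular}.
For regular $v$, \eqref{eq:block} shows that a side edge of $r_i$ blocks just the two spokes
$s_i,s_{i+1}$, and that any other outer edge blocks just one spoke.

\subsection{Degree four}

\begin{lemma}\label{lem:W4}
No four-vertex is good.
\end{lemma}

\begin{proof}
Let $v$ be a good four-vertex.  It is regular by Lemma~\ref{lem:44}.  We first note that
\begin{equation}\label{eq:equal}
  |S_i\cup S_{i+1}|\le6\quad\text{implies}\quad|R_i|\ge4 .
\end{equation}
Indeed, in this case $D=6$ and the same five colors block $s_i$ and $s_{i+1}$.  By
\eqref{eq:block}, each of $C_i$ and $C_{i+1}$ consists of three of these colors.  So the two sets
meet, and \eqref{eq:R} applies.

\emph{Opposite rim edges have disjoint lists.}  Suppose that $\gamma\in R_0\cap R_2$.  For any
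$\alpha\in R_1\setminus\{\gamma\}$ and $\beta\in R_3\setminus\{\gamma\}$, we may color
$r_0,r_1,r_2,r_3$ with $\gamma,\alpha,\gamma,\beta$.  Every spoke keeps at least three colors, so
by Hall's theorem they all keep the same three.  Thus all $S_i$ equal one six-element set $S$, and
$\alpha,\beta,\gamma$ are distinct elements of $S$.  It follows that $R_1\setminus\{\gamma\}$ and
$R_3\setminus\{\gamma\}$ are disjoint subsets of the five-element set $S\setminus\{\gamma\}$.  But
each has at least three elements by \eqref{eq:equal}.  So $R_0\cap R_2=\emptyset$, and likewise
$R_1\cap R_3=\emptyset$.

\emph{The eight lists contain at most seven colors in all.}  Some set of lists must violate Hall's
condition.  Every list has at least three colors.  Any four lists include an $S_i$ or a pair
$R_i,R_{i+2}$, so they contain at least six colors.  Any seven include $S_i,S_{i+1},R_i,R_{i+2}$
for some $i$, so they contain at least seven colors by \eqref{eq:equal}.  Only the set of all eight
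lists remains.

Consequently there is a set $X$ of four colors, each of which blocks all four spokes.  Also
$|R_i|+|R_{i+2}|\le7$, so \eqref{eq:R} gives
\begin{equation}\label{eq:rho}
  |C_0\cap C_1|+|C_2\cap C_3|\le1,\qquad|C_1\cap C_2|+|C_3\cap C_0|\le1 .
\end{equation}
Group the possible side edges into four \emph{opposite pairs}:
\[
  \{u_0w_0,\,u_2w_2\},\quad\{u_1w_0,\,u_3w_2\},\quad\{u_1w_1,\,u_3w_3\},\quad\{u_2w_1,\,u_0w_3\}.
\]

\emph{At least three opposite pairs are present and monochromatic.}  Call a color \emph{repeated}
if it lies in some $C_i\cap C_{i+1}$.  A color of $X$ that is not repeated appears on at most two
outer edges.  As it blocks four spokes, these edges form an opposite pair.  So it suffices to rule
out two repeated colors $\alpha,\beta\in X$.  By \eqref{eq:rho} we may assume that $\alpha$ lies in
$C_0$ and $C_1$ only, that $\beta$ lies in $C_1$ and $C_2$ only, and that no other color is
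repeated.  To block all four spokes, $\alpha$ must be on $u_0w_3$ and $u_1w_1$, and $\beta$ on
$u_1w_0$ and $u_2w_2$.  These edges meet every opposite pair, which leaves no pair for the other
two colors of $X$.

In particular all four apexes exist.  The claim just proved holds for every partial coloring of the
kind we consider, and we finish by constructing one that violates it.

\emph{Recoloring three side edges.}  Some $u_i$ is eligible.  Otherwise, up to symmetry, $u_0=x$
and $u_1,u_2,u_3$ are the three tips.  Then $u_2$, which is not adjacent to $x$, is adjacent to $y$
and $z$.  One of $y,z$ is also adjacent to $u_1$, so it equals both $w_0$ and $w_1$, contrary to
regularity.

So let $u_2$ be eligible.  By Lemma~\ref{lem:light}(i), $w_1u_2$ and $u_2w_2$ are light.  At most
one of the four distinct neighbors $u_1,w_1,w_2,u_3$ of $u_2$ is on $T$.  Hence one of $u_1w_1$ and
$w_2u_3$ has both ends in $I$ and is light too.  We have found three light side edges
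$e_1,e_2,e_3$ that form a path and belong to different opposite pairs.  Each conflicts with two
spokes and two rim edges.

Uncolor these three edges and recolor them in order.  At their turns, $e_1$ and $e_2$ each conflict
with at least five uncolored edges, so each has at least two colors available.  Give each a color
different from that of its opposite edge.  Finally $e_3$ has at least one color available.  Now at
most two opposite pairs are monochromatic, a contradiction.
\end{proof}

\subsection{Degree five}

When $d(v)=5$, the only rim edge that does not conflict with $s_i$ is $r_{i+2}$.  So the conflicts
in the wheel form the graph $H$ below, with $x_i=s_i$ and $y_i=r_{i+2}$.

\begin{lemma}\label{lem:five}
Let $H$ consist of a clique on $x_0,\dots,x_4$, a cycle $y_0y_1y_2y_3y_4$, and the edges $x_iy_j$
for $i\ne j$.  Suppose that every $x_i$ has a list of size at least six, every $y_i$ has a list of
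size at least three, and some $y_i$ has a list of size at least four.  Then $H$ can be colored from
these lists.
\end{lemma}

\begin{proof}
By symmetry let $y_2$ have the larger list.  Put $f_i(X)=\prod_{j\ne i}(X-y_j)$ and
\[
  P=\prod_{i<j}(x_i-x_j)\;\prod_{i}f_i(x_i)\;\prod_{i}(y_i-y_{i+1}).
\]
By Lemma~\ref{lem:cn} it is enough to show that
$x_0^4x_1^5x_2^5x_3^5x_4^5\,y_0^2y_1^2y_2^3y_3^2y_4^2$ has coefficient $\pm1$ in $P$.

The first product is a Vandermonde determinant, so in each of its terms the exponents of
$x_0,\dots,x_4$ are $0,\dots,4$ in some order.  As $f_i$ is monic of degree four, only terms in
which $x_0$ has exponent $0$ can contribute.  Hence the coefficient of $x_0^4x_1^5\cdots x_4^5$ in
the first two products together is $\pm\det(a_{ik})$, where $1\le i\le4$, $0\le k\le3$, and
$a_{ik}$ is the coefficient of $X^{4-k}$ in $f_i$.  Write $\prod_j(X-y_j)=X^5+c_1X^4+\dots+c_5$.
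Division by $X-y_i$ gives $a_{ik}=y_i^k+c_1y_i^{k-1}+\dots+c_k$.  Column operations therefore turn
the determinant into $\det(y_i^k)=\pm V$, where $V=\prod_{1\le i<j\le4}(y_i-y_j)$.

We are left with the coefficient of $y_0^2y_1^2y_2^3y_3^2y_4^2$ in $V\prod_i(y_i-y_{i+1})$.  The
two factors containing $y_0$ must both supply $y_0$.  Each term of $V$ has exponents $0,1,2,3$ in
some order, so $V$ must supply $y_2^3$.  Then $y_1-y_2$ supplies $y_1$, and $y_2-y_3$ supplies
$y_3$.  According as $y_3-y_4$ supplies $y_3$ or $y_4$, the term needed from $V$ is
$y_1y_2^3y_4^2$ or $y_1y_2^3y_3y_4$.  The first has coefficient $\pm1$ and the second does not
occur.
\end{proof}

\begin{lemma}\label{lem:W5}
No five-vertex is good.
\end{lemma}

\begin{proof}
Let $v$ be a good five-vertex.  By \eqref{eq:S}, \eqref{eq:R} and Lemma~\ref{lem:five}, we have
$|R_i|=3$ and $C_i\cap C_{i+1}=\emptyset$ for all $i$.  Also $v$ is regular.  For otherwise some
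$u_i\in I$ is a four-vertex, and one of its rim edges has both ends in $I$; by
Lemma~\ref{lem:light}(i) and \eqref{eq:list}, that edge has a list of size at least five.

Each color lies in at most two of the sets $C_i$, so it appears on at most two outer edges.  Hence
no color blocks all five spokes.  A color that blocks $s_i,\dots,s_{i+3}$ appears on a side edge of
$r_i$, so at most two colors do so.  A color that blocks $s_i$ and $s_{i+1}$ is missing from $C_i$
or $C_{i+1}$.  It therefore appears on one of the at most four partners of these spokes named in
\eqref{eq:block}, so at most four colors do so.  Any three spokes include two consecutive ones, and
there are at least eleven colors.  Thus
\begin{equation}\label{eq:unions}
  \text{any $1,2,3,4,5$ of the lists $S_i$ contain at least $6,6,7,9,11$ colors, respectively.}
\end{equation}

If some $R_i$ and $R_{i+2}$ share a color, use it on both edges and finish the rim greedily.  At
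most four colors appear on the rim, so by \eqref{eq:unions} the spokes satisfy Hall's condition.

Otherwise each color lies in at most two rim lists.  Then any three rim lists contain at least six
colors, as two of them are disjoint, and all five contain at least $\lceil15/2\rceil=8$.  We check
Hall's condition for a nonempty set $J$ of the ten lists.  If $J$ has at least four spoke lists,
use \eqref{eq:unions}.  If it has at most three spoke lists and all five rim lists, then $|J|\le8$.
If it has one, two or three spoke lists and at most four rim lists, use \eqref{eq:unions} again.
Sets of rim lists alone satisfy the condition as well.  So the ten edges can be given distinct
colors from their lists.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and remarks}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each $v\in I$ the charge $d(v)+t(v)-6$, where $t(v)$ is its number of neighbors on $T$.  If
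$m$ edges have an end in $I$, the total charge is $2m-6|I|$.  The graph $G'=G[I\cup V(T)]$ has
$|I|+3$ vertices and $m+3$ edges, so $m\le3|I|$.  Thus the total is at most zero, and it is zero
only if $G'$ is a triangulation.  We move charge by one rule.
\begin{quote}
For each triangle $puv$ in which $p$ is a tip of degree at least six, $u\in V(T)$ and $v\in I$, the
tip $p$ sends $1$ to $v$.
\end{quote}
A tip $p$ starts with $d(p)-4\ge0$.  Each of its two edges to $T$ lies in at most one such
triangle, so $p$ sends at most $2$, and nothing if $d(p)\le5$.  Hence every tip has nonnegative
charge, even without what it receives.

Now let $v$ be eligible.  If $t(v)=0$, then $v$ is good by Lemma~\ref{lem:light}(i).  If $t(v)=1$,
the link of $v$ is a cycle, and $v$ receives nothing, then $v$ is also good.  Indeed, its neighbor
$u$ on $T$ has $i(u)\ge3$.  If a rim edge joins $u$ to a tip $p$, then $d(p)\le5$ because $p$ sends
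nothing to $v$.  So every rim edge is light by Lemma~\ref{lem:light}.

An eligible vertex with negative final charge either has $t(v)=0$ and degree four or five, or has
$t(v)=1$ and degree four and receives nothing.  In the second case its link is a cycle by
Lemma~\ref{lem:cycle}.  In both cases it is good, contrary to Lemmas~\ref{lem:W4}
and~\ref{lem:W5}.  Therefore every final charge is zero, and $G'$ is a triangulation.  In
particular no tip has degree five, and the link of every vertex of $I$ is a cycle.

The neighbors of $x$ in $I$ form a path $p_1\cdots p_r$, with $p_1$ adjacent to $y$ and $p_r$
adjacent to $z$.  By Lemma~\ref{lem:disk}(iii), $r\ge2$, and $p_1,p_r$ are the only tips on this
path.  Let $1<j<r$.  As $p_j$ ends with charge zero, it is either a five-vertex that receives
nothing or a four-vertex that receives exactly $1$.  The former would be good, so the latter holds.
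Lemma~\ref{lem:44} now gives $r\le3$.

If $r=3$, then $p_1$ and $p_3$ are not four-vertices, by Lemma~\ref{lem:44}.  So both have degree
at least six, and $p_2$ receives $2$, a contradiction.  If $r=2$, then by the same lemma one of the
tips $p_1,p_2$ has degree at least six.  It sends $1$ to the other, which ends with positive
charge.  This contradiction completes the proof.
\end{proof}

\emph{Degree six.}  Verma \cite[Section~8]{Verma} gives a graph of maximum degree six, a
four-vertex $v$, and a coloring of the graph without $v$ that cannot be extended even after the rim
of $v$ is uncolored.  This is why Lemma~\ref{lem:W4} has to change edges outside the wheel.

\emph{List versions.}  Like the proof in \cite{Verma}, ours depends on all edges having the same
set of colors, for instance in Lemma~\ref{lem:basic} and in the counts of blocking colors.  It does
not give a list version of Theorem~\ref{thm:main}.

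\section*{Use of AI tools}
This paper was written by Claude, an AI system made by Anthropic.

\end{document}
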